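\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\oo}{\mathfrak o}
\newcommand{\rr}{\mathbf r}
\newcommand{\M}{\mathscr M}
\newcommand{\mon}{\mathsf m}
\newcommand{\X}{\mathbb X}
\newcommand{\Y}{\mathbb Y}
\newcommand{\sT}{\mathsf T}
\newcommand{\sB}{\mathsf B}
\newcommand{\sL}{\mathsf L}
\newcommand{\sR}{\mathsf R}
\newcommand{\nab}{\mathbin{\nabla}}
\newcommand{\id}{\mathrm{id}}

\title{A short proof of the extended T-systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
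We give a short proof of the extended T-systems of Mukhin and Young for prime snake modules
of types A and B, including the simplicity of both summands. The only $q$-characters that have
to be known are those of the fundamental modules.
\end{abstract}

\maketitle

\section{Introduction}
The classes of the Kirillov--Reshetikhin modules of a quantum affine algebra satisfy three-term
relations called T-systems \cite{Nak,H1}; see \cite{KNS} for their history and uses. Mukhin and
Young \cite{MY} found that in types A and B such a relation is attached to every prime snake.
Let $\sT$ be the simple module of the snake, and let $\sL$, $\sR$, $\sB$ be the simple modules
obtained by deleting its last point, its first point, and both. Their theorem says that
\[ [\sL][\sR]=[\sT][\sB]+[L(\X)][L(\Y)] \]
for two explicit neighbouring snakes $\X$ and $\Y$, and that both summands on the right are
classes of simple modules.

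\medskip

The proof in \cite{MY} starts from the formula of \cite{MY1} for the $q$-character of an
arbitrary snake module. It classifies the dominant monomials of the three products, and rules out
unwanted composition factors with the help of a theorem on truncated $q$-characters. A second
proof is due to Naoi \cite{Nao}. Following the treatment of T-systems in \cite{KKOP2}, he reduces
the problem to finding the orders of certain poles of R-matrices. He finds them using
Schur--Weyl duality with quiver Hecke algebras, Reineke's description \cite{Re} of crystal
operators and, in type B, a transition formula between two Lusztig parametrizations. His theorem
holds for every strong duality datum of type A, a generality we do not attempt. See
\cite[Appendix B]{OS} for a further use of this framework, and \cite{LM} for the $p$-adic
counterpart of type A.

\medskip

We also use R-matrices, but read off their poles directly. If $V$ is a fundamental module and $W$
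is any simple module, the order of the pole for the pair $(V,W)$ is the maximum of a linear
function on the monomials of $\chi_q(V)$. This function depends only on the highest monomial of
$W$ (Theorem \ref{thm:pole}). To evaluate it in type B we write points as intervals. A monomial
of $\chi_q(V)$ is then given by one or two chains of nested intervals, while no two intervals of
a snake are nested. So a chain meets a snake at most once, and all our bounds on poles come from
this remark. Type A follows by restriction to a diagram subalgebra. Thus the proof needs neither
the characters of snake modules and their dominant monomials, nor quiver Hecke algebras, crystals
and canonical bases.

\medskip

Several ingredients are borrowed. The plan of obtaining a T-system from a simple pole is that of
\cite{KKOP2,Nao}, and Lemma \ref{lem:real} collects known facts from \cite{KKKO,KKOP1,H3}. The
diagonal entries of R-matrices behind Theorem \ref{thm:pole} were computed in
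\cite[\S4.3]{FR} and \cite[\S2.3]{FM}. Cao, Fujita and Murakami \cite[Theorem 5.29]{CFM} have
expressed pole orders through $q$-characters for simple modules that are reachable in a cluster
categorification. Our formula is a statement of the same kind, with a direct proof for thin
modules, and it takes the place that Reineke's formula has in \cite{Nao}. The chains of intervals
are the paths of \cite{MY1} in other coordinates.

\medskip

Section \ref{sec:back} fixes notation and states the general facts about R-matrices that we use.
Snakes and their neighbours are defined in Section \ref{sec:snakes}, and the theorem is stated in
Section \ref{sec:main}. Section \ref{sec:paths} computes the poles, and Section \ref{sec:proof}
deduces the theorem. The general facts are proved in Appendix \ref{app}.

\section{Background}\label{sec:back}
\subsection{Quantum affine algebras}
Our conventions are those of \cite[\S2]{MY}. Let $\g$ be a simple Lie algebra with nodes
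$I=\{1,\dots,N\}$ and symmetrized Cartan matrix $(B_{ij})$, and put $r_i=B_{ii}/2$. In type B,
$r_N=1$ and $r_i=2$ for $i<N$. Let $q\in\C^*$ not be a root of unity. All modules are
finite-dimensional and of type 1, so they are modules over $U=U_q(\widehat\g)/(c^{1/2}-1)$. The
Drinfeld generators $x^\pm_{i,r}$, $h_{i,s}$, $k_i^{\pm1}$ of $U$ satisfy
\begin{equation}\label{hx}
[h_{j,s},x^-_{i,r}]=-\tfrac1s[sB_{ij}]_q\,x^-_{i,r+s}.
\end{equation}
Put $\phi_i(u)=k_i\exp\big((q-q^{-1})\sum_{s\ge1}h_{i,s}u^s\big)$ and
$x_i^-(u)=\sum_{r\ge1}x^-_{i,r}u^r$. Let $U_{>0}$ (resp.\ $U_{<0}$) be the span of the elements
whose weight is a non-empty sum of positive (resp.\ negative) roots. We use the standard
coproduct, for which \cite[Proposition 7.1]{Da}
\begin{gather}
\Delta h_{i,s}\in h_{i,s}\otimes1+1\otimes h_{i,s}+U_{<0}\otimes U_{>0},\label{C1}\\
\Delta x^+_{i,r}\in x^+_{i,r}\otimes1+U\otimes U_{>0},\qquad
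\Delta x^-_{i,r}\in 1\otimes x^-_{i,r}+U_{<0}\otimes U,\label{C2}\\
\Delta x^-_i(u)\in1\otimes x_i^-(u)+x_i^-(u)\otimes\phi_i(u)+(U_{<0}\otimes U_{>0})[[u]].\label{C3}
\end{gather}

\subsection{$q$-characters}
We identify $l$-weights with Laurent monomials $m=\prod Y_{i,b}^{u_{i,b}(m)}$, where $i\in I$ and
$b\in\C^*$. On the $l$-weight space $V_m$, the series $\phi_i(u)$ has the generalized eigenvalue
\begin{equation}\label{psi}
\psi_i^m(u)=\prod_b\Big(q^{r_i}\,\frac{1-ubq^{-r_i}}{1-ubq^{r_i}}\Big)^{u_{i,b}(m)}.
\end{equation}
The $q$-character $\chi_q(V)=\sum_m(\dim V_m)\,m$ is an injective homomorphism on the Grothendieck
ring \cite{FR}. We write $\M(V)$ for its set of monomials, and call $V$ \emph{thin} if all
$\dim V_m\le1$. The simple modules $L(m)$ are labelled by their highest monomials, which are the
\emph{dominant} ones, with all $u_{i,b}(m)\ge0$. In a tensor product of simple modules we call
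the product of the highest vectors the \emph{top vector}. The top vector of $L(m)\otimes L(m')$
generates a submodule with quotient $L(mm')$.

Let $A_{i,b}$ be the usual analogue of the $i$th simple root; as an $l$-weight it assigns to
$h_{j,s}$ the value $\frac1s[sB_{ij}]_qb^s$. The $A_{i,b}$ are algebraically independent. Write
$\nu\le\mu$ if $\mu/\nu$ is a product of $A_{i,b}$'s. Every $\nu\in\M(L(m))$ satisfies $\nu\le m$
\cite{FM}. Between the group generated by the $A_{i,b}$ and the group of all monomials we define
an integer pairing, a homomorphism in each argument, by
\[ \langle A_{i,b}^{-1},m\rangle=u_{i,bq^{r_i}}(m)-u_{i,bq^{-r_i}}(m). \]

\subsection{R-matrices}
Let $V(z)$ be the twist of $V$ by $x^\pm_{i,r}\mapsto z^rx^\pm_{i,r}$,
$h_{i,s}\mapsto z^sh_{i,s}$. For simple $V$ and $W$, the universal R-matrix followed by the flip
is a scalar multiple of an intertwiner
\[ R_{V,W}(z):V(z)\otimes W\to W\otimes V(z) \]
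which is rational in $z$, sends top vector to top vector, and has inverse $R_{W,V}(z^{-1})$; see
\cite[Chapter 9]{EFK}. If $V$ or $W$ is a tensor product of simple modules, we define
$R_{V,W}(z)$ by composing these maps. The result is again proportional to the flipped universal
R-matrix, so
\begin{equation}\label{nat}
R_{V,W}(z)(V'\otimes W')\subset W'\otimes V'\quad\text{for all submodules }V'\subset V,\ W'\subset W.
\end{equation}

For simple $V,W$ let $\oo(V,W)\ge0$ be the order of the pole of $R_{V,W}(z)$ at $z=1$. The leading
coefficient there is a non-zero homomorphism $\rr_{V,W}:V\otimes W\to W\otimes V$, which kills the
top vector exactly when $\oo(V,W)>0$. By \eqref{nat}, R-matrices pass to subquotients, and so
\begin{equation}\label{sub}
\oo(L(mm'),W)\le\oo(L(m),W)+\oo(L(m'),W).
\end{equation}
A simple module $V$ is \emph{real} if $\rr_{V,V}=\id$. By Schur's lemma and part (ii) below, this
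is the same as asking that $V\otimes V$ be simple.

\begin{lem}\label{lem:real}
In \textup{(i)--(iii)}, let $V=L(m)$ be real and let $W=L(m')$.
\begin{enumerate}[\rm(i)]
\item The image $V\nab W$ of $\rr_{V,W}$ is the only simple submodule of $W\otimes V$. It is
isomorphic to $L(mm')$ if and only if $\oo(V,W)=0$.
\item If $\oo(V,W)=\oo(W,V)=0$, then $V\otimes W\cong W\otimes V\cong L(mm')$.
\item If $W$ is real, $\oo(V,W)=1$ and $\oo(W,V)=0$, then there is an exact sequence
\[ 0\to V\nab W\to W\otimes V\to L(mm')\to0. \]
\item Let $V_j=L(m_j)$, $1\le j\le k$, be real, and let $S=L(m_1\cdots m_k)$. If $\oo(V_j,S)=0$
for all $j$ and $\oo(V_j,V_i)=0$ for all $i<j$, then $S$ is real.
\end{enumerate}
\end{lem}

\begin{lem}\label{lem:quot}
Let $V$ be any module and $w$ a highest vector of $L(m)$. Every surjection
$V\otimes L(m)\to L(n)$ maps $V_{n/m}\otimes w$ onto the highest weight line. In particular
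$n/m\in\M(V)$.
\end{lem}

\begin{thm}\label{thm:pole}
Let $V=L(m_+)$ be real and thin, and let $m$ be dominant. Then
\[ \oo(V,L(m))=\max_{\nu\in\M(V)}\langle\nu/m_+,m\rangle. \]
Among the monomials attaining the maximum there is a greatest one, $\mu$, and
$V\nab L(m)\cong L(\mu m)$.
\end{thm}

These three statements are proved in Appendix \ref{app}.

\section{Snake modules in types A and B}\label{sec:snakes}
Fix $a\in\C^*$ and abbreviate $Y_{i,aq^k}$, $A_{i,aq^k}$ to $Y_{i,k}$, $A_{i,k}$. For a point
$x=(i,k)$ put $Y_x=Y_{i,k}$ and $V_x=L(Y_x)$; we call $i$ the \emph{node} of $x$. If $i\notin I$
we set $Y_x=1$. A \emph{snake} (resp.\ \emph{prime snake}) is a finite sequence $\mathbf y$ of
points, each in snake position (resp.\ prime snake position) to the one before, in the sense
defined below. Its module is $L(\mathbf y)=L(\prod_{y\in\mathbf y}Y_y)$.

\subsection{Type A}
The points are the pairs $(i,k)\in I\times\Z$ with $i-k$ odd. The point $(i',k')$ is in snake
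position to $(i,k)$ if $k'-k\ge|i'-i|+2$. The position is prime if also
$k'-k\le\min(i+i',\,2N+2-i-i')$. In that case the \emph{$\X$-neighbour} and the
\emph{$\Y$-neighbour} of the pair are
\begin{equation}\label{nbrA}
\Big(\frac{i+i'+k-k'}2,\frac{k+k'+i-i'}2\Big)\quad\text{and}\quad
\Big(\frac{i+i'-k+k'}2,\frac{k+k'-i+i'}2\Big),
\end{equation}
a neighbour being omitted if its node is $0$ or $N+1$.

\subsection{Type B}
The points are the $(N,k)$ with $k$ odd and the $(i,k)$ with $i<N$ and $k$ even. It is convenient
to allow $i=0$. We identify points with intervals having odd endpoints and midpoint $k$:
\[ (N,k)=[k,k]=:[k],\qquad (i,k)=[\,k-(2N-2i-1),\ k+(2N-2i-1)\,]\quad(0\le i<N). \]
Call the former \emph{short} and the latter \emph{long}. The long intervals are those of length
$2,6,\dots,4N-2$. \emph{All congruences below are modulo $4$.}

Let $x=[\alpha,\beta]$ and $x'=[\alpha',\beta']$. Write $x\le x'$ if $\alpha\le\alpha'$ and
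$\beta\le\beta'$, and write $x\ll x'$ if both inequalities are strict. Then $x'$ is in snake
position to $x$ if
\begin{equation}\label{snake}
x\ll x'\quad\text{and}\quad\beta'-\alpha\equiv2,
\end{equation}
and the position is prime if also $\beta'-\alpha\le4N-2$. Note that $\alpha'\equiv\alpha$ if $x'$
is long, and $\alpha'\equiv\alpha+2$ if $x'$ is short. Note also that $\alpha'\ne\beta$.

A pair in prime snake position has one \emph{outer neighbour} $H=[\alpha,\beta']$ and a sequence
$G$ of \emph{inner neighbours}. If $\alpha'<\beta$, then $G$ consists of $[\alpha',\beta]$. If
$\alpha'>\beta$, then $G$ consists of $[\beta]$, provided $x$ is long, followed by $[\alpha']$,
provided $x'$ is long. The $\X$- and $\Y$-neighbours of the pair are $H$ and $G$ respectively if
$\alpha\equiv3$, and $G$ and $H$ respectively if $\alpha\equiv1$.

\begin{rem}
Substituting the endpoints gives the case-by-case definitions of \cite[\S3]{MY}, except that we
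keep the neighbours of node $0$, which do not affect the modules. We read the arXiv text of
\cite{MY} in accordance with its Figures 1 and 2. Thus in type A we include the bound
$2N+2-i-i'$, without which the $\Y$-neighbour is undefined. In type B with $i=N>i'$, the short
neighbour is $(N,k'-2N+1+2i')$, and the long one disappears when $k'-k=2N-1+2i'$.
\end{rem}

\subsection{Neighbouring snakes}
Let $x_1,\dots,x_M$, $M\ge2$, be a prime snake, and let $\X_t$ and $\Y_t$ be the $\X$- and
$\Y$-neighbours of the pair $(x_t,x_{t+1})$. Let $\X$ be the concatenation of
$\X_1,\dots,\X_{M-1}$, and $\Y$ that of $\Y_1,\dots,\Y_{M-1}$. In type B we write
$x_t=[\alpha_t,\beta_t]$, and $H_t,G_t$ for the outer and inner neighbours of $(x_t,x_{t+1})$.

\begin{lem}\label{lem:nbr}
In type B the following hold.
\begin{enumerate}[\rm(i)]
\item Every neighbour $y$ of $(x_t,x_{t+1})$ satisfies $x_t\le y\le x_{t+1}$ and
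$y\ne x_t,x_{t+1}$.
\item Each endpoint $\gamma$ of $x_t$ (resp.\ $x_{t+1}$) is an endpoint of exactly one neighbour
of $(x_t,x_{t+1})$. That neighbour lies in $\X_t$ if and only if $\gamma\equiv3$ (resp.\
$\gamma\equiv1$).
\item $\X$ and $\Y$ are snakes.
\end{enumerate}
\end{lem}
\begin{proof}
Parts (i) and (ii) are read off from the definition, as is \eqref{snake} for two members of the
same $G_t$. We check \eqref{snake} for the other consecutive members of $\X$ or $\Y$.

Let $x_{t+1}$ be long. Then $H_t=[\alpha_t,\beta_{t+1}]$ is followed by
$H_{t+1}=[\alpha_{t+1},\beta_{t+2}]$, and $\beta_{t+2}\equiv\alpha_t+2$. The last member of $G_t$
is followed by the first member of $G_{t+1}$. These are proper subintervals of $x_{t+1}$, the
former starting at $\alpha_{t+1}$ and the latter ending at $\beta_{t+1}$.

Let $x_{t+1}=[\gamma]$ be short. Then $H_t=[\alpha_t,\gamma]$ is followed, if at all, by
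$[\alpha_{t+2}]$ when $x_{t+2}$ is long and by $H_{t+2}$ when $x_{t+2}$ is short. Either one lies
to the right of $\gamma$ and has right end $\equiv\gamma\equiv\alpha_t+2$. If $G_t$ is non-empty,
it is $[\beta_t]$ with $\beta_t<\gamma$ and $\beta_t\equiv\gamma$, and it is followed by
$H_{t+1}=[\gamma,\beta_{t+2}]$. In each case \eqref{snake} holds.
\end{proof}

\section{The extended T-system}\label{sec:main}
\begin{thm}[{\cite[Theorem 4.1]{MY}}]\label{thm:main}
Let $x_1,\dots,x_M$, $M\ge2$, be a prime snake of type A or B, with neighbours $\X$ and $\Y$. Put
\[ \sT=L(x_1,\dots,x_M),\quad \sB=L(x_2,\dots,x_{M-1}),\quad
   \sL=L(x_1,\dots,x_{M-1}),\quad \sR=L(x_2,\dots,x_M). \]
Then in the Grothendieck ring
\begin{equation}\label{Tsys}
[\sL][\sR]=[\sB][\sT]+[L(\X)][L(\Y)].
\end{equation}
Moreover $\sB\otimes\sT$ and $L(\X)\otimes L(\Y)$ are simple, that is,
\begin{equation}\label{simple}
\sB\otimes\sT\cong L\Big(\prod_{t=2}^{M-1}Y_{x_t}\prod_{t=1}^MY_{x_t}\Big),\qquad
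L(\X)\otimes L(\Y)\cong L\Big(\prod_{y\in\X}Y_y\prod_{y\in\Y}Y_y\Big).
\end{equation}
\end{thm}

From here until \S\ref{sec:A} we work in type $B_N$.

\section{Paths and poles}\label{sec:paths}
\subsection{Fundamental modules}
For $y=(i,k)$ with $i\in I$, put $y^+=(i,k+2r_i)$ and $A_y=A_{i,k+r_i}$. Explicitly, $A_y$ is
$Y_yY_{y^+}$ divided by the variables of the neighbours of $(y,y^+)$. Hence
\begin{equation}\label{right}
\text{every variable in $A_y$ other than $Y_{y^+}$ has smaller midpoint than $y^+$.}
\end{equation}
If $u_y(m)$ denotes the exponent of $Y_y$ in $m$, then
$\langle A_y^{-1},m\rangle=u_{y^+}(m)-u_y(m)$.

A \emph{path from} an odd integer $\gamma$ is a word $p=\epsilon_1\dots\epsilon_N$ in the letters
$0,1$. For $0\le j\le N$ put $c_j=c_j(p)=\gamma+4(\epsilon_1+\dots+\epsilon_j)$, and let
$J_j=J_j(p)$ be the interval with node $j$ and left end $c_j$. For $0<j<N$, the interval $J_j$ is
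$J_{j-1}$ shortened by $4$, on the right if $\epsilon_j=0$ and on the left if $\epsilon_j=1$. Thus
\begin{equation}\label{nest}
J_0\supset J_1\supset\dots\supset J_{N-1},\qquad\text{and}\qquad
\alpha\le c_N\le\beta+2\quad\text{whenever }J_j=[\alpha,\beta].
\end{equation}
The monomial of $p$ is
\[ \mon(p)=\prod_{j=1}^{N-1}Y_{J_j}^{\epsilon_{j+1}-\epsilon_j}\cdot
\begin{cases}Y_{[c_N]}&\text{if }\epsilon_N=0,\\ Y_{[c_N-2]}^{-1}&\text{if }\epsilon_N=1.\end{cases} \]
Replacing $01$ by $10$, or a final $0$ by $1$, increases a single $c_j$ by $4$ and multiplies
$\mon(p)$ by $A_{J_j}^{-1}$. Every path is reached from $0^N$ by such moves. So if $p,p'$ are
paths from $\gamma$ with $c_j(p')\le c_j(p)$ for all $j$, then
\begin{equation}\label{cells}
\mon(p)/\mon(p')=\prod_{j=1}^N\prod_yA_y^{-1},
\end{equation}
where $y$ runs over the intervals with node $j$ and left end $c\equiv\gamma$,
$c_j(p')\le c<c_j(p)$.

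The $q$-characters of the fundamental modules go back to \cite{KS,FR}. We use them in the
following form, which is \cite[Theorem 6.1]{MY1} for a single point. For $x=[\alpha,\beta]$ with
node $i\in I$,
\begin{equation}\label{fund}
\chi_q(V_x)=\sum_p\mon(p)\quad(x\text{ short}),\qquad
\chi_q(V_x)=\sum_{c_N(p)>c_N(\bar p)}\mon(p)\,\mon(\bar p)\quad(x\text{ long}),
\end{equation}
where $p$ runs over the paths from $\alpha$ and $\bar p$ over those from $\beta$. The highest
monomial $Y_x$ comes from $p^+=0^i1^{N-i}$ and $\bar p^+=0^N$. If $x$ is long then
$c_N(p^+)=\beta+2$. If $x$ is short, all mention of $\bar p$ and $\bar p^+$ below is to be ignored.

\begin{lem}\label{lem:fund}
The module $V_x$ is thin and real. For every $\nu\in\M(V_x)$ other than $Y_x$, the ratio $Y_x/\nu$
is a product of distinct $A_y$ with $y\ge x$, one of which is $A_x$.
\end{lem}
\begin{proof}
Every term of \eqref{fund} has $c_N(p)\ge c_N(p^+)$. Since the $1$'s of $p^+$ come last,
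$c_j(p)\ge c_j(p^+)$ for all $j$. So \eqref{cells} applies to $p,p^+$ and to $\bar p,\bar p^+$. All
the $J_j(p^+)$ and $J_j(\bar p^+)$ are $\ge x$, hence so is every $y$ that occurs. The factors
coming from $p$ and from $\bar p$ are distinguished by their left ends modulo $4$. So the factors
are distinct and determine the paths, and $V_x$ is thin. If $A_x$ does not occur then
$c_i(p)=\alpha$, which forces $p=p^+$ and then $\bar p=\bar p^+$. Finally, by \eqref{right} the
only dominant term of $\chi_q(V_x)^2$ is $Y_x^2$, so $V_x\otimes V_x$ is simple.
\end{proof}

\subsection{A path meets a snake at most once}
Let $\mathbf y$ be a non-empty snake with members $[\alpha_t,\beta_t]$, and let
$m=\prod_{y\in\mathbf y}Y_y$. Define a function $\theta$ on the odd integers by
\begin{equation}\label{theta}
\theta(\beta_1)=1,\qquad\theta(c)+\theta(c+2)=1+u_{[c]}(m).
\end{equation}
No member of $\mathbf y$ contains another, and no short member lies strictly between $\alpha_t$
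and $\beta_{t+1}$. Hence $\theta(\beta_t)=1$ implies $\theta(\alpha_t+2)=1$, whether the $t$th
member is long or short, and by \eqref{snake} this implies $\theta(\beta_{t+1})=1$. Therefore
\begin{equation}\label{theta1}
\theta(\beta_t)=\theta(\alpha_t+2)=1\quad\text{for all }t.
\end{equation}
In particular $\theta$ alternates between $0$ and $1$, except that $\theta(c)=\theta(c+2)=1$ when
$[c]\in\mathbf y$. For a path $p$ put
\[ \Phi(p)=\#\{\,0\le j<N: J_j\in\mathbf y\,\}+\theta(c_N). \]

\begin{lem}\label{lem:key}
We have $\Phi(p)\in\{0,1\}$. If $p,p'$ are paths from the same integer, then
$\langle\mon(p)/\mon(p'),m\rangle=\Phi(p)-\Phi(p')$.
\end{lem}
\begin{proof}
By \eqref{nest}, at most one $J_j$ with $j<N$ belongs to $\mathbf y$. If $J_j=[\alpha,\beta]$ does,
then $\theta$ alternates on $\alpha,\alpha+2,\dots,\beta+2$. This range contains $c_N$, and
$c_N\equiv\alpha$, so $\theta(c_N)=0$ by \eqref{theta1}. This proves the first claim. For the
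second, increasing $c_j$ by $4$ changes $\Phi$ by $u_{J_j^+}(m)-u_{J_j}(m)$. This is clear for
$j<N$, and follows from \eqref{theta} for $j=N$.
\end{proof}

\subsection{Poles}
\begin{prop}\label{prop:zero}
Let $\mathbf y$ be a snake and let $x=[\alpha,\beta]$ have node in $I$. Then
$\oo(V_x,L(\mathbf y))=0$ in each of the following cases:
\begin{enumerate}[\rm(a)]
\item no member $y$ of $\mathbf y$ satisfies $y\gg x$;
\item some member $y\ge x$ has an endpoint in common with $x$;
\item $x$ is short and is contained in a member $y$ whose right end is $\equiv\beta$.
\end{enumerate}
\end{prop}
\begin{proof}
We apply Theorem \ref{thm:pole}. In case (a) we have $\langle A_z^{-1},m\rangle\le0$ for all
$z\ge x$, because $z^+\gg x$, and we conclude by Lemma \ref{lem:fund}. In cases (b) and (c) it is
enough, by Lemma \ref{lem:key}, to show that $\Phi(p^+)=\Phi(\bar p^+)=1$. Let
$y=[\alpha',\beta']$.

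First take the path $0^N$ from $\beta$, which is $p^+$ if $x$ is short and $\bar p^+$ if $x$ is
long. If $y$ is long and $\alpha'=\beta$, then $y$ is one of its intervals $J_j$. Otherwise
$\beta\in y$ and $\beta\equiv\beta'$, so $\theta(c_N)=\theta(\beta)=\theta(\beta')=1$.

It remains to treat $p^+$ when $x$ is long. If $y$ is long, and $\alpha'=\alpha$ or
$\beta'=\beta$, then $y$ is one of the $J_j(p^+)$. Otherwise $\alpha'=\beta$, and
$\theta(c_N)=\theta(\alpha'+2)=1$.
\end{proof}

\begin{prop}\label{prop:one}
Let $x_1,\dots,x_M$, $M\ge2$, be a prime snake. Let $n_1$ be the product of the $Y_y$ over the
neighbours $y$ of $(x_1,x_2)$, and put $\mu=n_1/Y_{x_2}$. Let $m=m'\,Y_{x_2}\cdots Y_{x_M}$, where
$m'$ is a product of variables $Y_y$ with $y\not\ge x_1$. Then
\[ \mu\in\M(V_{x_1}),\qquad\oo(V_{x_1},L(m))=1,\qquad V_{x_1}\nab L(m)\cong L(\mu m). \]
\end{prop}
\begin{proof}
Write $x=x_1=[\alpha,\beta]$ and $x'=x_2=[\alpha',\beta']$, and put
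$f(\nu)=\langle\nu/Y_x,m\rangle$ for $\nu\in\M(V_x)$. By Lemma \ref{lem:fund},
$\langle\nu/Y_x,m'\rangle=0$ and $\langle\nu/Y_x,Y_x\rangle\ge-1$. By Proposition
\ref{prop:zero}(b) and Theorem \ref{thm:pole},
$\langle\nu/Y_x,Y_{x_1}\cdots Y_{x_M}\rangle\le0$. So $f\le1$. By Theorem \ref{thm:pole} it now
suffices to show that $\mu\in\M(V_x)$, that $f(\mu)=1$, and that $f(\nu)\ne1$ for $\nu>\mu$.

Let $s$ and $i'$ be the nodes of $H=[\alpha,\beta']$ and $x'$. Let $s'$ be the node of
$[\alpha',\beta]$ if $\alpha'<\beta$, and let $s'=N$ otherwise. The path
$p=0^s\,1^{i'-s}\,0^{s'-i'}\,1^{N-s'}$ from $\alpha$ has the following data.
\begin{equation}\label{table}
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|c|l}
 & c_N(p) & \mon(p)\\ \hline
\alpha'<\beta & \beta+2 & Y_HY_{x'}^{-1}Y_{[\alpha',\beta]}Y_{[\beta]}^{-1}\\
\alpha'>\beta,\ x'\text{ long} & \alpha' & Y_HY_{x'}^{-1}Y_{[\alpha']}\\
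x'\text{ short} & \beta'+2 & Y_HY_{x'}^{-1}
\end{array}
\end{equation}
In each case $c_N(p)>\beta$. Since $\mon(\bar p^+)=Y_{[\beta]}$, the paths $p,\bar p^+$ contribute
the term $\mu$ to \eqref{fund}.

Write $Y_xY_{x'}/n_1=Y_x/\mu$ as a product of $A_y$'s, and choose a factor $A_z$ for which $z^+$
has the largest midpoint. By \eqref{right} the variable $Y_{z^+}$ is not cancelled, so $z^+=x'$.
For every other factor $A_y$, both $y$ and $y^+$ therefore have smaller midpoint than $x'$. Thus
for $\nu\ge\mu$ we have $f(\nu)=1$ if $A_z$ occurs in $Y_x/\nu$, and $f(\nu)=0$ if not. In
particular $f(\mu)=1$.

By \eqref{cells}, a monomial $\nu\ge\mu$ of $V_x$ comes from paths $p',\bar p^+$ with
$c_j(p^+)\le c_j(p')\le c_j(p)$ for all $j$. If $A_z$ occurs in $Y_x/\nu$, then
$c_{i'}(p')=c_{i'}(p)$. By the shape of $p$, this forces $c_j(p')=c_j(p)$ for $j\le s'$. For $j>s'$
we have $c_j(p)=c_j(p^+)$. So $p'=p$ and $\nu=\mu$.
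\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
Write $Y_t=Y_{x_t}$ and $V_t=V_{x_t}$. Let $n_t$ be the product of the $Y_y$ over the neighbours
of $(x_t,x_{t+1})$, and put $n=n_1\cdots n_{M-1}$ and $\mu_t=n_t/Y_{t+1}\in\M(V_t)$. The letters
(a), (b), (c) refer to Proposition \ref{prop:zero}. By (a), (b) and Lemma \ref{lem:real}(iv),
every snake module is real, as was first shown in \cite{DLL}.

\subsection{The two summands are simple}\label{sec:simple}
By (b) and \eqref{sub}, $\oo(\sB,\sT)=0$. For the opposite order we use the Cartan involution
\cite[\S\S1, 5]{CP}, \cite[\S4]{H2}. Twisting by it, and then by a shift of the spectral
parameter, is an exact functor which reverses tensor products and replaces each $Y_{i,k}$ by
$Y_{i,-k}$ in the highest monomial of a simple module. Let $\bar\sT,\bar\sB$ be the twists of
$\sT,\sB$. They are attached to the snake $-x_M,\dots,-x_1$, so $\oo(\bar\sB,\bar\sT)=0$. By
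Lemma \ref{lem:real}(i), the simple submodule of $\bar\sT\otimes\bar\sB$ has as highest monomial
the product of those of the factors. Twisting back, the same is true of $\sB\otimes\sT$, so
$\oo(\sT,\sB)=0$. Hence $\sB\otimes\sT$ is simple by Lemma \ref{lem:real}(ii).

Next let $x\in\X_t$ have node in $I$. We claim that $\oo(V_x,L(\Y))=0$. If $x=[\beta_t]$, then
(c) applies with $y=H_t$. Otherwise $x$ has the same left end or the same right end as $x_{t+1}$;
call it $\gamma$. If $t=M-1$ then (a) applies, as all members of $\Y$ are $\le x_M$. If $t<M-1$,
then by Lemma \ref{lem:nbr}(ii) we have $\gamma\equiv1$, and $\gamma$ is an endpoint of some
$y\in\Y_{t+1}$. Since $y\ge x_{t+1}\ge x$, case (b) applies. This proves the claim, and
\eqref{sub} gives $\oo(L(\X),L(\Y))=0$. In the same way $\oo(L(\Y),L(\X))=0$. So
$L(\X)\otimes L(\Y)\cong L(n)$, and \eqref{simple} is proved.

\subsection{$\sL\otimes\sR$ has length at most two}\label{sec:length}
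By (a), (b) and \eqref{sub}, $\oo(\sR,\sL)=0$. By (b), \eqref{sub} and Proposition
\ref{prop:one}, $\oo(\sL,\sR)\le\oo(V_1,\sR)=1$. So by Lemma \ref{lem:real}(ii),(iii), the product
$[\sL][\sR]$ is the class of the simple module $\sB\otimes\sT$ plus at most one other simple class.

\subsection{The second composition factor}
For $1\le t\le M$ put
\[ S_t=L(Y_t\cdots Y_{M-1}),\qquad W_t=L(n_1\cdots n_{t-1}\,Y_{t+1}\cdots Y_M). \]
We show by downward induction on $t$ that $L(n)$ is a quotient of $S_t\otimes W_t$. This is
trivial for $t=M$. Let $t<M$. By Lemma \ref{lem:nbr}(i) and Proposition \ref{prop:one},
$V_t\nab W_t\cong W_{t+1}$. So we have surjections
\begin{equation}\label{surj}
S_{t+1}\otimes V_t\otimes W_t\to S_{t+1}\otimes W_{t+1}\to L(n).
\end{equation}
If $t=M-1$ we are done. Otherwise $\oo(S_{t+1},V_t)=0$ by (a) and \eqref{sub}, so Proposition
\ref{prop:one} and Lemma \ref{lem:real}(iii) give an exact sequence
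\[ 0\to L(\lambda)\to S_{t+1}\otimes V_t\to S_t\to0,\qquad
\lambda=\mu_t\,Y_{t+1}\cdots Y_{M-1}=n_t\,Y_{t+2}\cdots Y_{M-1}. \]
We must show that \eqref{surj} vanishes on $L(\lambda)\otimes W_t$. If it does not, then
$\nu=\mu_t\mu_{t+1}\cdots\mu_{M-1}$ lies in $\M(L(\lambda))$ by Lemma \ref{lem:quot}. So $\nu$ is
a product of monomials of the modules $V_z$, one for each factor $Y_z$ of $\lambda$. By Lemma
\ref{lem:fund}, the ratio $\lambda/\nu=\prod_{s=t+1}^{M-1}Y_s/\mu_s$ involves $A_{x_{t+1}}$, and
involves only $A_y$ with $y\ge x_{t+1}$. The factor $A_{x_{t+1}}$ comes from some $V_z$. By the
same lemma $z\le x_{t+1}$, and $A_z$ occurs as well, so that $z\ge x_{t+1}$. Thus $Y_{t+1}$
divides $\lambda$, contrary to Lemma \ref{lem:nbr}(i). This completes the induction.

For $t=1$ we find that $L(n)$ is a quotient of $\sL\otimes\sR$. It is not $\sB\otimes\sT$, because
$n=\prod_t\mu_tY_{t+1}<\prod_tY_tY_{t+1}$. Together with \S\ref{sec:simple} and
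\S\ref{sec:length}, this proves the theorem in type B.

\subsection{Type A}\label{sec:A}
Take the algebra of type $B_{N+1}$ with parameter $q^{1/2}$. Its Drinfeld generators with nodes
$1,\dots,N$ satisfy, after rescaling, the relations of type $A_N$ with parameter $q$. In a simple
module $L(m)$ of type $B_{N+1}$, keep the weights that differ from the highest one by a
combination of the first $N$ simple roots. Their weight spaces form the simple module of type
$A_N$ whose highest monomial is obtained from $m$ by $Y_{i,2k}\mapsto Y_{i,k}$ for $i\le N$ and
$Y_{N+1,k}\mapsto1$ \cite[\S2]{CP}. On $q$-characters, this truncation is multiplicative.

The map $(i,k)\mapsto(i,2k)$ takes a prime snake of type $A_N$ to a prime snake of type $B_{N+1}$
made of long intervals. The bound $k'-k\le2N+2-i-i'$ becomes $\alpha'\le\beta+2$. The first point
in \eqref{nbrA} goes to the outer neighbour. The second goes to the inner neighbour, unless
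$\alpha'=\beta+2$; in that case it is omitted, and the inner neighbours are short. All the
$\alpha_t$ are congruent, so the outer neighbours form one neighbouring snake and the inner
neighbours form the other. Moreover, since $\alpha'\le\beta+2$, the path in \eqref{table} has
$c_{N+1}(p)=\beta+2=c_{N+1}(p^+)$. So the highest weights of the three terms of \eqref{Tsys} differ
by combinations of the first $N$ simple roots. Truncating the $q$-characters of \eqref{Tsys} and
\eqref{simple} therefore gives the same identities of $q$-characters in type $A_N$. Since $\chi_q$
is injective, and a module with the class of a simple module is isomorphic to it, the theorem
follows. \qed

\appendix
\section{On R-matrices}\label{app}
Here $\g$ is of any type. The first proof is the argument of \cite{KKKO}; compare
\cite[Proposition 4.7]{KKOP1} for (iii) and \cite{H3} for (iv). We include it because
\cite{KKKO,KKOP1} take $q$ to be an indeterminate.

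\begin{proof}[Proof of Lemma \ref{lem:real}]
Let $V$ be real, let $W$ be a tensor product of simple modules $W_j$, and let
$\rr:V\otimes W\to W\otimes V$ be the composite of the $\rr_{V,W_j}$. Given a non-zero submodule
$Z\subset W\otimes V$, put
\[ W'=\{w\in W:\rr(V\otimes w)\subset Z\}. \]
This is a submodule, since $1\otimes U\subset\Delta(U)(U\otimes1)$. By \eqref{nat} and
$\rr_{V,V}=\id$, the map $\rr\otimes\id$ sends $V\otimes Z$ into $Z\otimes V$. This says that
$Z\subset W'\otimes V$. Hence $W'\ne0$.

(i), (ii) If $W$ is simple then $W'=W$, so the image of $\rr$ lies in every non-zero submodule.
This gives (i). In (ii) the map $\rr$ is invertible, so $V\otimes W\cong W\otimes V$ is simple.

(iii) The maps $F(z)=(z-1)R_{V,W}(z)$ and $G(z)=R_{W,V}(z^{-1})$ are regular at $z=1$, and
$FG=GF=z-1$. So $G(1)F(1)=0$ and $F'(1)G(1)+F(1)G'(1)=\id$. Thus the kernel of $G(1)$ is the image
$V\nab W$ of $F(1)$. The image of $G(1)$ is $L(mm')$ by (i).

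(iv) Call a tensor product of simple modules \emph{cocyclic} if every non-zero submodule contains
the top vector. If $W$ is cocyclic and all $\oo(V,W_j)$ vanish, then $W'\ne0$ shows that
$W\otimes V$ is cocyclic. So $V_1\otimes\dots\otimes V_k$ is cocyclic, and therefore contains $S$.
Likewise $S\otimes V_1\otimes\dots\otimes V_k$ is cocyclic, and hence so is its submodule
$S\otimes S$. By \eqref{sub}, $\oo(S,S)=0$. So the image of $\rr_{S,S}-\id$ does not contain the
top vector, and must be zero.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:quot}]
Let $W=L(m)$ and $E=\sum_{i,r}x^-_{i,r}(V\otimes W)$. Let $v\in V$ be a weight vector and
$w'\in W$. By \eqref{C2}, $v\otimes x^-_{i,r}w'$ is congruent modulo $E$ to a sum of tensors whose
first factors have lower weight than $v$. As $W=\C w+\sum x^-_{i,r}W$, induction on the weight of
$v$ gives $V\otimes W=V\otimes w+E$. The image of $E$ in $L(n)$ misses the highest weight. Finally,
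$V_\nu\otimes w$ has $l$-weight $\nu m$ by \eqref{C1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pole}]
Let $w$ be a highest vector of $W=L(m)$, and choose a basis $v_\nu\in V_\nu$ of $V$. Let
$\pi:W\otimes V\to V$ take the coefficient of $w$ with respect to the weight decomposition of $W$.
Define an operator on $V$ by
\[ D(z)v=\pi R_{V,W}(z)(v\otimes w). \]
By \eqref{C1} it commutes with the $h_{i,s}$ and $k_i$. Since $V$ is thin,
$D(z)v_\nu=D_\nu(z)v_\nu$ for rational functions $D_\nu$, with $D_{m_+}=1$.

\emph{Claim: $D_\nu(z)$ has a pole of order $\langle\nu/m_+,m\rangle$ at $z=1$,} a zero being
counted as a pole of negative order.

Let $\nu\ne m_+$. There are $\xi\in\M(V)$ and $i\in I$ such that the coefficients $\kappa_r$ of
$v_\nu$ in $x^-_{i,r}v_\xi$, $r\in\Z$, are not all zero. Relation \eqref{hx} for $h_{i,1}$ gives
$\kappa_r=\kappa_0b^r$ for some $b\in\C^*$, and then \eqref{hx} for all $h_{j,s}$ gives
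$\nu=\xi A_{i,b}^{-1}$. Now $R_{V,W}(z)$ commutes with $x_i^-(u)$, so by \eqref{C3} we have in $V(z)$
\[ x_i^-(u)D(z)v_\xi-\psi_i^m(u)\,D(z)x_i^-(u)v_\xi=\pi R_{V,W}(z)\big(v_\xi\otimes x_i^-(u)w\big). \]
By \eqref{hx}, $x_i^-(u)w$ is rational in $u$. So the poles in $u$ of the right side lie in a
finite set independent of $z$. The coefficient of $v_\nu$ on the left side is
\[ \frac{\kappa_0\,bzu}{1-bzu}\,\big(D_\xi(z)-\psi_i^m(u)D_\nu(z)\big). \]
For generic $z$ it can have no pole at $u=1/bz$. Hence $D_\nu(z)=D_\xi(z)/\psi_i^m(1/bz)$. By
\eqref{psi}, $\psi_i^m(1/bz)$ vanishes to order $\langle A_{i,b}^{-1},m\rangle$ at $z=1$. The claim
follows by induction on the weight.

Put $d=\oo(V,W)$ and $\rr=\rr_{V,W}$. By the claim,
\begin{equation}\label{ineq}
\langle\nu/m_+,m\rangle\le d,\quad\text{with equality if and only if }\pi\rr(v_\nu\otimes w)\ne0.
\end{equation}
The image $V\nab W$ of $\rr$ is simple. By Lemma \ref{lem:quot} it is $L(\mu m)$ for some
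$\mu\in\M(V)$, and $\zeta=\rr(v_\mu\otimes w)$ is a highest vector of it. Write
$\zeta=\sum_\nu w_\nu\otimes v_\nu$, and choose $\nu$ of minimal weight with $w_\nu\ne0$. By
\eqref{C2}, all $x^+_{i,r}$ kill $w_\nu$, so $w_\nu$ is a multiple of $w$. Thus $\pi\zeta\ne0$, and
$\mu$ gives equality in \eqref{ineq}. If $\nu$ is any monomial giving equality, then
$\rr(v_\nu\otimes w)\ne0$. So $\nu m\in\M(L(\mu m))$, and $\nu\le\mu$.
\end{proof}

\end{document}
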